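# Abelian relations of the forgetful webs on $M_{0,N}$ in every codimension and degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pereira computed the rank of the resonance web of the braid arrangement, which is the web defined by all forgetful maps $M_{0,N}\to M_{0,4}$. We extend his theorem to the webs defined by all forgetful maps $M_{0,N}\to M_{0,m}$, for every $4\le m<N$, and to abelian relations of every degree. In top degree we find the rank and an explicit basis, and we show that the rank is maximal. In lower degrees we determine the relations modulo the evident two-term ones. This answers a question of Pirio. We also compute the rank of the resonance web of every graphic arrangement.

## 1. Introduction

Let $M_{0,N}$ be the moduli space of $N$ distinct points of the complex projective line, labelled by $[N]=\{1,\dots,N\}$. Fix $4\le m<N$, and put
$$q=m-3,\qquad k=N-m.$$
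For each $m$-subset $I\subset[N]$, let $\pi_I:M_{0,N}\to M_{0,I}$ forget the points outside $I$. These maps define a web $\mathcal W(N,m)$ of codimension $q$.

Fix any point $y\in M_{0,N}$. For $0\le\ell\le q$, an *$\ell$-abelian relation* is a family $(\omega_I)_{|I|=m}$ of germs of holomorphic $\ell$-forms at the points $\pi_I(y)$ such that
$$\sum_I\pi_I^*\omega_I=0.$$
These families form a vector space $AR^\ell$. The *rank* of the web is $\dim AR^q$.

### Known results

Two infinite families have been treated, both in top degree.

* **The case $m=4$.** This is the resonance web of the braid arrangement. With $n=N-3$, Pereira [Pe, Theorem 4.1] proved that its rank is
$$3\binom{n+3}{4}-\binom{n+2}{3}-\binom{n+1}{2}-n .$$
For $N=5$ it is Bol's web, which carries the five-term relation of the dilogarithm.
* **The case $m=N-1$.** Damiano [D] studied this web by curves, following Gelfand and MacPherson [GM]. Pirio [P1] corrected and completed that work. The rank is $\binom{N-1}{2}$, and the action of the symmetric group on the relations is known. For even $m$, one generator, the Euler relation, is not rational. An explicit formula for it was conjectured in [P1] and recently proved by Pirio [P2] and by Rojas [R].

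In [P1, §1.1.5], Pirio asks for a description of the $\ell$-abelian relations and the $\ell$-ranks of all these webs, for all $\ell$. He denotes the webs by $\mathcal W^k_{0,n+3}$ and calls the question wide open.

### New results

**Theorem A.** *For all $4\le m<N$, the rank of $\mathcal W(N,m)$ at every point is*
$$\rho(N,m)=\binom{m-1}{2}\binom{N-1}{m}+(m-2)\binom{N-2}{m-1}+\binom{N-3}{m-2}.$$
*The space $AR^q$ has the explicit basis given in §4, whose elements have at most $m+1$ nonzero components. The rank is maximal: no web with the same tangent spaces at $y$ has larger rank.*

For $m=4$ the formula reads $3\binom{n+2}{4}+2\binom{n+1}{3}+\binom n2$, which equals Pereira's number by Pascal's rule. For $m=N-1$ it gives $\binom{N-1}2$. The first new values are $\rho(7,5)=55$, $\rho(8,5)=181$ and $\rho(8,6)=99$.

Below top degree there are evident relations. Suppose that $|I\cap I'|=m-1$, and let $\eta$ be a germ of $\ell$-form on $M_{0,I\cap I'}$. Put the pull-back of $\eta$ in position $I$, the pull-back of $-\eta$ in position $I'$, and zero elsewhere. Let $T^\ell\subset AR^\ell$ be the span of these two-term relations.

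**Theorem B.** *For all $4\le m<N$:*

1. *$AR^\ell=T^\ell$ for $0\le\ell\le q-2$.*
2. *The exterior derivative gives an exact sequence*
$$0\to T^{q-1}\to AR^{q-1}\xrightarrow{\ d\ }AR^q\to0 .$$

Theorems A and B determine all the $\ell$-ranks. If $m\ge5$ and $\ell<q$, then $T^\ell$ is infinite-dimensional. The quotient $AR^\ell/T^\ell$ has dimension $\rho(N,m)$ for $\ell=q-1$ and is zero for smaller $\ell$. In particular, for $m\ge5$, every functional equation $\sum_I f_I\circ\pi_I=0$ is a sum of two-term equations. If $m=4$, then $T^0$ consists of the families of constants with sum zero.

Let $AR^q_{\rm rat}$ be the space of relations whose components are rational forms. The symmetric group $\mathfrak S_N$ acts on it by relabelling. Write $[\lambda]$ for the irreducible representation attached to a partition $\lambda$.

**Theorem C.** *If $m$ is odd, then*
$$AR^q=AR^q_{\rm rat}\cong\bigoplus_{b=1}^{\min(3,k)}[k+3-b,\;b,\;1^{m-3}].$$
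*If $m$ is even, then $AR^q_{\rm rat}$ has codimension $\binom{N-1}{m}$ in $AR^q$, and*
$$AR^q_{\rm rat}\cong\bigoplus_{b=1}^{\min(2,k)}[k+2-b,\;2,\;b,\;1^{m-4}].$$

The basis also extends Pereira's formula from the braid arrangement to all its subarrangements.

**Corollary D.** *Let $\Gamma$ be a simple graph, and let $\kappa_r$ be its number of complete subgraphs on $r$ vertices. Let $\tau$ be the number of classes of edges under the equivalence relation generated by lying in a common triangle. The resonance web of the graphic arrangement of $\Gamma$ has rank*
$$3\kappa_4+2\kappa_3-\kappa_2+\tau .$$

The proofs do not use the earlier rank theorems.

## 2. A general upper bound

**Proposition 1.** *Let $c\ge1$ and $1\le q<n$, and put $N=n+c$ and $m=q+c$. Let $v_1,\dots,v_N\in\mathbb C^n$ be vectors, any $n$ of which form a basis. For each $m$-subset $I\subset[N]$, let $\varphi_I:(\mathbb C^n,0)\to(\mathbb C^q,0)$ be a submersion with*
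$$\ker d\varphi_I(0)=\langle v_a:a\notin I\rangle .$$
*Then the families $(\omega_I)$ of germs of $q$-forms with $\sum\varphi_I^*\omega_I=0$ form a space of dimension at most*
$$\sum_{t=0}^{c-1}\binom{q+c-1-t}{q}\binom{N-1-t}{m-t}.$$

For $q=n-1$ this is Damiano's bound $\binom{N-1}{n}$. For $n=2$ it is Bol's bound.

*Proof.* We first make the classical reduction to the linear case, as in [Pe, §2]. Filter the relations by the least order of vanishing of their components. The intersection of the filtration is zero. Taking lowest-order terms embeds the associated graded space in the space $R$ of polynomial relations for the linear maps $d\varphi_I(0)$. It therefore suffices to bound $\dim R$.

Let $D_a$ be differentiation along $v_a$. Let $\mu_I$ be the pull-back by $d\varphi_I(0)$ of the standard volume form. Then $R$ is the space of families of polynomials $(f_I)$ on $\mathbb C^n$ such that
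$$D_af_I=0\quad(a\notin I),\qquad \sum_If_I\mu_I=0. \tag{1}$$
For a $q$-subset $J$, the value of $\mu_I$ on $(v_j)_{j\in J}$ is nonzero exactly when $J\subset I$.

Let $t(I)$ be the largest $t\le c$ with $[t]\subset I$, where $[0]=\emptyset$. Put
$$R_t=\{f\in R: f_I=0\text{ whenever }t(I)<t\},$$
so that $R_0=R$.

Let $f\in R_t$ and $t(I)=t$, and put $s=c-t$. Choose any $s$-subset $B\subset I\setminus[t]$. The set $J=I\setminus([t]\cup B)$ has $q$ elements. Evaluate the second equation of (1) on $(v_j)_{j\in J}$, and apply $D_B=\prod_{b\in B}D_b$. A term indexed by $I'$ can survive only if $I'$ contains $[t]$, $J$ and $B$, which forces $I'=I$. Hence
$$D_Bf_I=0. \tag{2}$$
For $t=c$ this says $f_I=0$. Thus $R_c=0$.

Now let $t<c$. The polynomial $f_I$ is a function on the $q$-dimensional space $V=\mathbb C^n/\langle v_a:a\notin I\rangle$. Any $q$ of the images $\bar v_a\in V$, $a\in I$, form a basis. Choose $A\subset I\setminus[t]$ with $|A|=q+s-1$.

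We claim that the products $\prod_{b\in B}\bar v_b$, for $s$-subsets $B\subset A$, form a basis of $\operatorname{Sym}^sV$. Their number is $\dim\operatorname{Sym}^sV$. Given $B$, take a nonzero linear form vanishing on the $q-1$ vectors indexed by $A\setminus B$. Evaluation at this form is nonzero on the product indexed by $B$ and zero on all the others. This proves the claim.

By (2), all derivatives of $f_I$ of order $s$ therefore vanish. So $\deg f_I<s$, and $f_I$ lies in a space of dimension $\binom{q+s-1}{q}$. There are $\binom{N-1-t}{m-t}$ sets $I$ with $t(I)=t$. Hence $\dim R_t/R_{t+1}$ is at most the term of index $t$ in the stated sum. ∎

Represent $y$ by a point $p\in\mathbb C^N$ with distinct coordinates, and let $v_a$ be the image of $\partial/\partial x_a$ in $T_yM_{0,N}$. Any $N-3$ of these vectors form a basis, because fixing the other three points gives a chart. The kernel of $d\pi_I$ at $y$ is spanned by the $v_a$ with $a\notin I$. Proposition 1 with $c=3$ gives
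$$\dim AR^q\le\rho(N,m). \tag{3}$$
The same bound holds for every web with these tangent spaces. From now on, $t(I)$ is defined with $c=3$.

## 3. Explicit relations

For any $I\subset[N]$, let $\Omega^\ell(I)$ be the space of germs at $(p_a)_{a\in I}$ of holomorphic $\ell$-forms on $\mathbb C^I$. We regard it as a subspace of $\Omega^\ell([N])$. The vector fields
$$\xi_s=\sum_a x_a^s\,\frac{\partial}{\partial x_a},\qquad s=0,1,2,$$
span a Lie algebra $\mathfrak g\cong\mathfrak{sl}_2$. Write $L_s$ and $\iota_s$ for the Lie derivative and contraction along $\xi_s$. The basic forms are
$$F^\ell(I)=\{\alpha\in\Omega^\ell(I): L_s\alpha=0,\ \iota_s\alpha=0\text{ for }s=0,1,2\}.$$

If $|I|\ge3$, the $\xi_s$ frame the fibres of the local submersion $\mathbb C^I\to M_{0,I}$. So $F^\ell(I)$ is the space of germs of $\ell$-forms on $M_{0,I}$, and pull-backs by forgetful maps become inclusions. If $|I|\le3$, the $\xi_s$ span the tangent space. In that case $F^0(I)=\mathbb C$ and $F^\ell(I)=0$ for $\ell>0$.

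Let $dx_I$ be the wedge product of the $dx_a$, $a\in I$, in increasing order, and put $\iota=\iota_0\iota_1\iota_2$. For $|I|=m$ and distinct $i,j\in I$, define
$$w^I_{ij}=\frac{(x_i-x_j)^{m-4}}{\prod_{a\in I\setminus\{i,j\}}(x_i-x_a)(x_j-x_a)},\qquad \omega^I_{ij}=w^I_{ij}\,\iota(dx_I).$$
Set $w^I_{ij}=0$ and $\omega^I_{ij}=0$ if $\{i,j\}\not\subset I$. For each pair $i<j$ in $[N]$, fix a branch of $\log(x_i-x_j)$ at $p$. For even $m$, put
$$e^I=\sum_{i<j}\log(x_i-x_j)\,\omega^I_{ij}.$$

The relations in the next lemma are known on $M_{0,m+1}$. They are Damiano's combinatorial relations [D] and the holomorphic form of the Euler relation in [P2, R]. We include a short proof.

**Lemma 2.**

(a) *We have $\omega^I_{ij}\in F^q(I)$, $\ \omega^I_{ji}=(-1)^m\omega^I_{ij}$, and $\sum_{j\ne i}\omega^I_{ij}=0$.*

(b) *For even $m$, the form $e^I$ lies in $F^q(I)$ and is not rational.*

(c) *Let $S=\{a_0<\dots<a_m\}\subset[N]$, and let $i,j\in S$ be distinct. Then*
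$$\mathsf L^S_{ij}:\quad\sum_{r=0}^m(-1)^r\omega_{ij}^{S\setminus a_r}=0 .$$
*For even $m$ we also have*
$$\mathsf E^S:\quad\sum_{r=0}^m(-1)^re^{S\setminus a_r}=0 .$$

*Proof.* (a) Let $\xi=\sum_a g(x_a)\,\partial/\partial x_a\in\mathfrak g$, where $g$ is a polynomial of degree at most $2$. Then
$$\xi\log(x_a-x_b)=\tfrac12\big(g'(x_a)+g'(x_b)\big),\qquad L_\xi\,dx_I=\sum_{a\in I}g'(x_a)\,dx_I. \tag{4}$$
The function $w^I_{ij}$ is a product of powers of differences in which each index of $I$ has total exponent $-2$. Hence $w_{ij}^I\,dx_I$ is $\mathfrak g$-invariant. The operator $\iota$ commutes with $L_\xi$, because $\operatorname{ad}\xi$ has trace zero. Also $\iota_s\iota=0$ for each $s$. So $\omega_{ij}^I$ is basic.

The symmetry is clear. With $P(z)=\prod_{a\in I}(z-x_a)$, we have
$$\sum_{j\ne i}w^I_{ij}=-\frac1{P'(x_i)}\sum_{j\in I}\frac{(x_i-x_j)^{m-2}}{P'(x_j)}=0,$$
by the residue theorem for $(x_i-z)^{m-2}dz/P(z)$.

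(b) Each $\iota_s$ kills $e^I$. By (4) and (a),
$$L_\xi e^I=\tfrac12\sum_ig'(x_i)\sum_{j\ne i}\omega^I_{ij}=0.$$
For $i,j\in I$, continuation around the hyperplane $x_i=x_j$ adds the nonzero form $2\pi\sqrt{-1}\,\omega_{ij}^I$ to $e^I$. So $e^I$ is not rational.

(c) Put
$$W=\frac{(x_i-x_j)^{m-4}}{\prod_{a\in S\setminus\{i,j\}}(x_i-x_a)(x_j-x_a)} .$$
Then $w^{S\setminus a}_{ij}=W\,(x_a-x_i)(x_a-x_j)$ for every $a\in S$, including $a=i$ and $a=j$. Therefore
$$\sum_r(-1)^rw_{ij}^{S\setminus a_r}dx_{S\setminus a_r}=W\big(\iota_2-(x_i+x_j)\iota_1+x_ix_j\iota_0\big)dx_S. \tag{5}$$
The operator $\iota$ kills the right side, which gives $\mathsf L^S_{ij}$. Multiplying by $\log(x_i-x_j)$ and summing over $i<j$ gives $\mathsf E^S$. ∎

We regard $\mathsf L_{ij}^S$ and $\mathsf E^S$ as elements of $AR^q$, with zero component at every $I\not\subset S$.

The forms $\omega_{ij}^I$ are logarithmic. For any $h\in I\setminus\{i,j\}$,
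$$\omega^I_{ij}=\pm\bigwedge_{a\in I\setminus\{i,j,h\}}d\log\frac{(x_a-x_i)(x_h-x_j)}{(x_a-x_j)(x_h-x_i)} . \tag{6}$$
Both sides are basic, so it suffices to compare them on a slice where $x_i,x_j,x_h$ are constant. There (6) follows from
$$\iota(dx_I)=\pm(x_i-x_j)(x_i-x_h)(x_j-x_h)\,dx_{I\setminus\{i,j,h\}}.$$

**Lemma 3.** *Let $I^-=I\setminus\{\max I\}$. Consider the $\binom{m-1}2$ forms $\omega^I_{ij}$ with $i<j$ in $I^-$. If $m$ is odd, they are linearly independent over $\mathbb C$. If $m$ is even, every proper subfamily is linearly independent.*

*Proof.* Put $b=\max I$. Suppose that $\sum_{i<j}c_{ij}w^I_{ij}=0$, where $c_{ib}=0$ for all $i$. Set $c_{ji}=(-1)^mc_{ij}$.

Let $a,r,s\in I^-$ be distinct. Multiply the relation by $(x_a-x_b)(x_r-x_s)$, and restrict to $x_b=x_a$, $x_s=x_r$. Only $w_{ar},w_{as},w_{br},w_{bs}$ have poles along both hyperplanes. They give $\Delta,-\Delta,-\Delta,\Delta$ respectively, where $\Delta$ is a nonzero rational function. Hence $c_{ar}=c_{as}$.

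So for distinct $a,r\in I^-$, the coefficient $c_{ar}=\gamma_a$ depends only on $a$, and $\gamma_r=(-1)^m\gamma_a$. If $m$ is odd, all $\gamma_a$ vanish, because $|I^-|\ge3$. If $m$ is even, all these coefficients are equal, so they all vanish as soon as one does. ∎

## 4. Proof of Theorem A

To each $m$-subset $I$ with $t(I)\le2$ we attach the following relations.

* If $1\notin I$, take $\mathsf L_{ij}^{I\cup\{1\}}$ for all $i<j$ in $I^-$. If $m$ is even, replace any one of these by $\mathsf E^{I\cup\{1\}}$.
* If $1\in I$ and $2\notin I$, take $\mathsf L_{1j}^{I\cup\{2\}}$ for all $j\in I^-\setminus\{1\}$.
* If $1,2\in I$ and $3\notin I$, take $\mathsf L_{12}^{I\cup\{3\}}$.

The three cases give $\binom{m-1}2$, $m-2$ and $1$ relations for each $I$. The total is $\rho(N,m)$. We show that these relations form a basis of $AR^q$.

Consider a relation attached to $I$. Put $t=t(I)$ and $S=I\cup\{t+1\}$. Its component at $S\setminus a$ is zero for $a\le t$, because $a$ is then one of its two subscripts. For $a>t+1$ we have $t(S\setminus a)>t$. So among the sets $I'$ with $t(I')\le t$, only $I$ carries a nonzero component.

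By Lemmas 2(b) and 3, the $I$-components of the relations attached to $I$ are linearly independent. Take a vanishing linear combination of all the listed relations. Looking at its components with $t(I)=0$, then $1$, then $2$, we find that every coefficient is zero.

Thus $\dim AR^q\ge\rho(N,m)$. Inequality (3) gives equality, and Proposition 1 gives maximality. ∎

We record one consequence for even $m$. If $1\notin I$, the coefficient of $\mathsf E^{I\cup\{1\}}$ in a relation is zero exactly when the $I$-component of that relation is rational. Hence $AR^q_{\rm rat}$ is spanned by the $\mathsf L_{ij}^S$ and has codimension $\binom{N-1}m$. For odd $m$, the $\mathsf L^S_{ij}$ span all of $AR^q$.

## 5. Proof of Theorem B

For forms that are not required to be basic, all relations are sums of two-term relations. We resolve basic forms by unrestricted ones. The resolution fails only for sets of at most two points, where the stabilizer is nontrivial. Bounding the degrees in which it fails will prove the theorem. The use of these stabilizers is in the spirit of Bloch's characterization of the dilogarithm [B].

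### 5.1. The resolution

We use the BRST algebra of equivariant cohomology [K], with its differential split into two parts. Write $[\xi_r,\xi_s]=\sum_tc^t_{rs}\xi_t$. For any $I\subset[N]$, let
$$K(I)=\Lambda[\theta_0,\theta_1,\theta_2]\otimes\mathbb C[u_0,u_1,u_2]\otimes\Omega^\bullet(I).$$
Give $\ell$-forms bidegree $(\ell,0)$, each $\theta_s$ bidegree $(0,1)$, and each $u_s$ bidegree $(1,1)$. The algebra is graded commutative for the total degree.

Define odd derivations $d$ and $\delta$, of bidegrees $(1,0)$ and $(0,1)$. The first is the exterior derivative on forms, with $d\theta_t=u_t$ and $du_t=0$. The second is given by
$$\delta\alpha=\sum_s(\theta_sL_s\alpha-u_s\iota_s\alpha),\qquad 
\delta\theta_t=-\tfrac12\sum_{r,s}c^t_{rs}\theta_r\theta_s,\qquad
\delta u_t=-\sum_{r,s}c^t_{rs}\theta_ru_s ,$$
where $\alpha$ is a form.

They satisfy $d^2=d\delta+\delta d=\delta^2=0$. The first identity is clear. The other two need only be checked on functions and on the $\theta_t$, since these and their images under $d$ generate the algebra. There they follow from the definitions and the Jacobi identity.

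The kernel of $\delta$ on $K^{\ell,0}(I)=\Omega^\ell(I)$ is $F^\ell(I)$. Thus $F(I)=\bigoplus_\ell F^\ell(I)$ is a sub-bicomplex. Put
$$Q(I)=K(I)/F(I),\qquad \mathcal H^{\ell,j}(I)=H^j(Q^{\ell,\bullet}(I),\delta).$$
All these constructions are functorial for inclusions of subsets.

**Lemma 4.**

(a) *$Q(I)$ is exact for $d$.*

(b) *If $\mathcal H^{\ell,j}(I)\neq0$, then $|I|\le\min(2,\ \ell+3-j)$.*

*Proof.* (a) The complex $(\Lambda[\theta]\otimes\mathbb C[u],d)$ is a Koszul complex with cohomology $\mathbb C$. By the Poincaré lemma, $\Omega^\bullet(I)$ and $F(I)$ also have cohomology $\mathbb C$, given by the constants. So $F(I)\to K(I)$ is a quasi-isomorphism for $d$.

(b) We have $\mathcal H^{\ell,0}(I)=0$, and $\mathcal H^{\ell,j}(I)=H^j(K^{\ell,\bullet}(I),\delta)$ for $j>0$.

Write $\delta=\delta_{CE}-\kappa$, where $\kappa=\sum u_s\iota_s$. Here $\delta_{CE}$ is the Chevalley–Eilenberg differential of the $\mathfrak g$-module $\operatorname{Sym}\mathfrak g^*\otimes\Omega^\bullet(I)$. Let $\mathcal O=\Omega^0(I)$. The operator $\kappa$ is the Koszul differential of the $\mathcal O$-linear map
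$$\phi:\Omega^1(I)\to\mathfrak g^*\otimes\mathcal O,\qquad\alpha\mapsto\sum_su_s\,\iota_s\alpha .$$
The matrix of $\phi$ is a Vandermonde matrix, of constant rank $\min(3,|I|)$. Splitting $\phi$ shows that the cohomology of $\kappa$ on $\operatorname{Sym}\mathfrak g^*\otimes\Omega^\bullet(I)$ is $\Lambda(\ker\phi)\otimes_{\mathcal O}\operatorname{Sym}(\operatorname{coker}\phi)$.

The map $\phi$ is injective or surjective. So for fixed $\ell$, this cohomology lies in a single degree in the variables $u$. Filtering by the degree in $\theta$ gives
$$H^j(K^{\ell,\bullet}(I),\delta)\cong
\begin{cases}
H^j(\mathfrak g,\Lambda^\ell\ker\phi),&|I|\ge3,\\
H^{j-\ell}(\mathfrak g,\operatorname{Sym}^\ell\operatorname{coker}\phi),&|I|\le2.
\end{cases}$$

Suppose $|I|\ge3$. The differentials of local coordinates on $M_{0,I}$ form an invariant basis of $\ker\phi$. So the $\mathfrak g$-module $\Lambda^\ell\ker\phi$ is a direct sum of copies of $\mathcal O$. The Chevalley–Eilenberg complex of $\mathcal O$ is the relative de Rham complex of the local submersion $\mathbb C^I\to M_{0,I}$. By the relative Poincaré lemma, it is exact in positive degrees. Hence $\mathcal H^{\ell,j}(I)=0$ for all $j$.

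Suppose $|I|\le2$. Then $V=\operatorname{Sym}^\ell\operatorname{coker}\phi$ is a free $\mathcal O$-module of finite rank. Let $\mathfrak a$ be the subalgebra of $\mathfrak g$ spanned by the $\xi_s$ with $s<|I|$. The Hochschild–Serre spectral sequence of this subalgebra [HS] is
$$E_1^{a,b}=H^b\big(\mathfrak a,\ \Lambda^a(\mathfrak g/\mathfrak a)^*\otimes V\big)\ \Longrightarrow\ H^{a+b}(\mathfrak g,V).$$
The given basis of $\mathfrak a$ frames the tangent bundle of $\mathbb C^I$ near the base point. So the action of $\mathfrak a$ on $\Lambda^a(\mathfrak g/\mathfrak a)^*\otimes V$ defines a flat holomorphic connection, whose de Rham complex is the Chevalley–Eilenberg complex. By the Poincaré lemma, $E_1^{a,b}=0$ for $b>0$. Therefore $H^{j-\ell}(\mathfrak g,V)=0$ when $j-\ell>\dim\mathfrak g/\mathfrak a=3-|I|$. ∎

### 5.2. Homology over the subsets

Let $\mathcal P$ be the poset of subsets of $[N]$ with at most $m$ elements, including the empty set. For a covariant functor $G$ from $\mathcal P$ to vector spaces, put
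$$C_h(G)=\bigoplus_{I_0\subsetneq\dots\subsetneq I_h}G(I_0).$$
The differential $\partial$ is the alternating sum of the maps that omit one set of the chain. Omitting $I_0$ uses the map $G(I_0)\to G(I_1)$. Write $H_h(G)$ for the homology. Each $C_h$ is exact as a functor of $G$, and $H_0(G)=\operatorname{colim}G$.

**Lemma 5.**

(a) *$H_0(F^\ell)=\big(\bigoplus_{|I|=m}F^\ell(I)\big)/T^\ell$.*

(b) *$H_h(K^{\ell,j})=0$ for $h>0$, and the map $H_0(K^{\ell,j})\to K^{\ell,j}([N])$ is injective.*

(c) *Let $s<m$. If $G(I)=0$ whenever $|I|>s$, then $H_h(G)=0$ for $h<m-s$.*

*Proof.* (a) The colimit is obtained from the direct sum over $m$-subsets by identifying the copies of $F^\ell(A)$ in all the $F^\ell(I)$ with $I\supset A$. Any two $m$-subsets containing $A$ are joined by a sequence of such subsets in which consecutive terms share $m-1$ elements. So the identifications are generated by $T^\ell$.

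(b) Let $\epsilon_a$ be pull-back by the map that replaces $x_a$ by $p_a$, extended linearly over the variables $\theta$ and $u$. The $\epsilon_a$ are commuting projectors on $K^{\ell,j}([N])$. The subspace $K^{\ell,j}(I)$ is the common fixed space of those with $a\notin I$. Hence
$$K^{\ell,j}(I)=\bigoplus_{J\subset I}V_J,\qquad V_J=\operatorname{im}\Big(\prod_{a\in J}(1-\epsilon_a)\prod_{a\notin J}\epsilon_a\Big).$$
This decomposition respects inclusions. We do not need it to respect $\delta$.

The summand of $C_\bullet(K^{\ell,j})$ indexed by $J\in\mathcal P$ is $V_J$ tensored with the chain complex of the poset $\{I\in\mathcal P:I\supset J\}$. This poset has a least element, so it is contractible. The homology is therefore $\bigoplus_{J\in\mathcal P}V_J$, placed in degree zero.

(c) Filter $G$ by the subfunctors supported on sets of at least a given size. This reduces us to a functor supported on a single set $A$, with $|A|\le s$. For such a functor,
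$$H_h(G)=G(A)\otimes\widetilde H_{h-1}\big(\{I\in\mathcal P:I\supsetneq A\}\big).$$
The poset on the right is the face poset of the $(m-|A|-1)$-skeleton of a simplex. Its reduced homology vanishes below degree $m-|A|-1$. ∎

### 5.3. End of the proof

For $G=F,K,Q$, form the double complex
$$\mathbf G^{\ell,i}=\bigoplus_{j-h=i}C_h(G^{\ell,j}).$$
Its horizontal differential is $(-1)^hd$, and its vertical differential is $\partial+(-1)^h\delta$. It vanishes unless $\ell\ge0$ and $i\ge-m$, so both of its spectral sequences converge. The sequence
$$0\to\mathbf F\to\mathbf K\to\mathbf Q\to0$$
is exact.

By Lemma 4(a), the rows of $\mathbf Q$ are exact. So the spectral sequence
$$E_1^{\ell,i}=H^i(\mathbf Q^{\ell,\bullet}),\qquad d_r:E_r^{\ell,i}\to E_r^{\ell+r,\,i-r+1},$$
converges to zero. We need three facts about it.

First, by Lemma 5(b), the column $\mathbf K^{\ell,\bullet}$ is quasi-isomorphic to the subcomplex $\sum_{I\in\mathcal P}K^{\ell,\bullet}(I)$ of $K^{\ell,\bullet}([N])$. It therefore has no cohomology in negative degrees, and its $H^0$ embeds in $\Omega^\ell([N])$. The long exact sequence and Lemma 5(a) give
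$$E_1^{\ell,-1}\cong\ker\big(H_0(F^\ell)\to\Omega^\ell([N])\big)=AR^\ell/T^\ell . \tag{7}$$
By naturality of the connecting map, $d_1$ corresponds to $\pm d$ under (7).

Second, if $\ell>q$, then $F^\ell$ vanishes on $\mathcal P$, so $\mathbf Q^{\ell,\bullet}=\mathbf K^{\ell,\bullet}$. Thus
$$E_1^{\ell,i}=0\qquad\text{for }\ell>q\text{ and }i<0. \tag{8}$$

Third, compute $H^i(\mathbf Q^{\ell,\bullet})$ by taking $\delta$-cohomology first. It has a finite filtration whose graded pieces are subquotients of the groups $H_h(\mathcal H^{\ell,j})$ with $j-h=i$. By Lemmas 4(b) and 5(c), such a group is zero unless $h\ge m-(\ell+3-j)$, that is, unless $j-h\le\ell-q$. Thus
$$E_1^{\ell,i}=0\qquad\text{for }i>\ell-q. \tag{9}$$

For $\ell\le q-2$, equations (7) and (9) give $AR^\ell=T^\ell$. This is the first assertion.

By (8) and (9), the row $i=-1$ of $E_1$ consists only of the map
$$d_1:E_1^{q-1,-1}\to E_1^{q,-1}.$$
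Let $\ell\in\{q-1,q\}$ and $r\ge2$. The differential $d_r$ entering position $(\ell,-1)$ starts at $(\ell-r,r-2)$, where the term is zero by (9). The differential leaving that position ends at $(\ell+r,-r)$, where the term is zero by (8).

So the kernel and cokernel of this $d_1$ survive to $E_\infty=0$, and $d_1$ is an isomorphism. Finally, $T^q=0$, because $\dim M_{0,m-1}<q$. By (7), $d:AR^{q-1}/T^{q-1}\to AR^q$ is an isomorphism. ∎

**Remark.** The lifts of the relations $\mathsf L^S_{ij}$ to $AR^{q-1}$ are explicit. Use the logarithms of the cross-ratios in (6) as coordinates on $M_{0,S}$. The forgetful maps that keep $i$ and $j$ become linear, and the components of $\mathsf L^S_{ij}$ have constant coefficients. Contraction with the radial vector field, divided by $q$, gives a lift. For $\mathsf E^S$, Theorem B gives a lift that is unique modulo $T^{q-1}$. When $m=4$ it is the five-term relation. We do not give a closed formula for this lift when $m\ge6$.

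## 6. Proof of Theorem C

The codimension of $AR^q_{\rm rat}$ was found in §4. Let $U_I$ be the span of the $\omega^I_{ij}$. A dot will denote the induction product of representations of symmetric groups.

The form $\iota(dx_I)$ is alternating under permutations of $I$. By Lemma 2(a), the span of the functions $w^I_{ij}$ is a nonzero quotient of one of the following modules:

* for odd $m$, the module $\Lambda^2\mathbb C^m$ modulo the row sums, which is $[m-2,1,1]$;
* for even $m$, the permutation module on unordered pairs modulo the row sums, which is $[m-2,2]$.

These modules are irreducible. Tensoring with the sign gives $U_I\cong[\mu]$, where $\mu=(3,1^{m-3})$ for odd $m$ and $\mu=(2,2,1^{m-4})$ for even $m$. By §4,
$$AR^q_{\rm rat}\subset\bigoplus_IU_I\cong[\mu]\cdot[k].$$

Formula (5) shows that $\mathsf L_{ij}^S$ is alternating under permutations of the $m-1$ elements of $S\setminus\{i,j\}$. These relations span $AR^q_{\rm rat}$. Hence every irreducible constituent of $AR^q_{\rm rat}$ has at least $m-1$ rows.

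By Pieri's rule, $[\mu]\cdot[k]$ is multiplicity free, and its constituents with at least $m-1$ rows are exactly those listed in Theorem C. Let $X$ be their direct sum. Then $AR^q_{\rm rat}\subset X$, and it remains to compare dimensions.

Pieri's rule also gives, in the representation ring,
$$X=\begin{cases}
[k,1^{m-2}]\cdot[2]-[k,1^{m-1}]\cdot[1]+[k,1^m],& m\text{ odd},\\
[k,1^{m-2}]\cdot[1,1]-[k,1^{m-1}]\cdot[1],& m\text{ even}.
\end{cases}$$
We have $\dim[k,1^r]=\binom{k+r-1}{r}$. So in both cases the required equality of dimensions is
$$\rho(N,m)=\binom N2\binom{N-3}{m-2}-N\binom{N-2}{m-1}+\binom{N-1}{m}.$$
The difference between the two sides equals
$$\binom{N-3}{m-2}\frac{N-2}{2(m-1)}\Big((m-3)(N-1)+2(N+m-2)-(N+1)(m-1)\Big),$$
which is zero. ∎

## 7. Proof of Corollary D

Label the vertices of $\Gamma$ by $2,\dots,N$, adding isolated vertices if needed so that $N\ge5$. The graphic arrangement consists of the hyperplanes $x_a=x_b$, one for each edge $ab$.

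Its first resonance variety has one component for each triangle and one for each 4-clique, and no others; see [AFRS, Proposition 9.13]. These are the components of the corresponding braid subarrangements. The associated pencils are $(x_a-x_b)/(x_a-x_c)$ for a triangle and the cross-ratio for a 4-clique.

Put $x_1=\infty$. Near a general point, the resonance web is then the pull-back, by a submersion, of a subweb of $\mathcal W(N,4)$. This subweb is indexed by the 4-cliques and by the sets $\{1,a,b,c\}$ with $abc$ a triangle. Its relations are the elements of $AR^1$ whose other components vanish.

Expand such a relation in the basis of §4. By the last paragraph of §4, $\mathsf E^{I\cup\{1\}}$ can occur only if $I$ is a 4-clique. Conversely, for each 4-clique $I$, the relation $\mathsf E^{I\cup\{1\}}$ belongs to the subweb. So the rank is $\kappa_4$ plus the dimension of the space of rational relations of the subweb.

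That space is the kernel of the sum map $\bigoplus U_I\to\sum U_I$, where $I$ ranges over the index set of the subweb. Each $U_I\cong[2,2]$ has dimension $2$. Hence the rank is
$$\kappa_4+2(\kappa_3+\kappa_4)-\dim\sum U_I .$$

The forms $d\log(x_a-x_b)$, indexed by the edges, are linearly independent. By (6), the space $U_I$ of a triangle is spanned by the differences of the forms of its three edges. For a 4-clique $I$, the relations $\mathsf L_{ij}^{I\cup\{1\}}$ show that $U_I$ lies in the sum of the spaces of its four triangles.

So $\sum U_I$ consists of the combinations of edge forms whose coefficients sum to zero on each of the $\tau$ classes. Its dimension is $\kappa_2-\tau$, and the formula follows. ∎
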